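\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\T{\mathcal{T}}
\def\U{\mathcal{U}}
\def\N{\mathbb{N}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}

\begin{document}

\title[Ramsey goodness and bandwidth]{On the Ramsey goodness of graphs of polynomial bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A connected graph $G$ on $n$ vertices is $H$-good if $r(H,G) = (\chi(H)-1)(n-1) + \sigma(H)$. Burr and Erd\H{o}s proved in 1983 that large connected graphs of bounded bandwidth are $K_s$-good, and Allen, Brightwell and Skokan showed that bandwidth $\eps(H) \log n / \log\log n$ suffices for every $H$. Here we show that every connected graph of bandwidth $k$ with at least $r(H,K_{k+1})^{60}$ vertices is $H$-good, which is best possible up to the constant in the exponent. In particular, the largest bandwidth that guarantees $K_s$-goodness is $n^{\Theta(1/s)}$. We also show that a connected graph with treewidth $w$ and maximum degree $\Delta$ is $H$-good as soon as $n \ge w \cdot \Delta^{C(H)}$.
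\end{abstract}

\maketitle

\section{Introduction}

In 1983, Burr and Erd\H{o}s~\cite{BE} proved that, for large connected graphs of bounded bandwidth, the Ramsey number against a clique is given by the simplest possible construction. In this paper we determine, up to a constant factor in the exponent, how quickly the bandwidth may grow before this ceases to be true.

Write $r(H,G)$ for the least $N$ such that every red-blue colouring of $E(K_N)$ contains a blue copy of $H$ or a red copy of $G$. Let $\sigma(H)$ be the smallest possible size of a colour class in a proper $\chi(H)$-colouring of $H$. Burr~\cite{Burr} observed that if $G$ is connected and has $n \ge \sigma(H)$ vertices, then
\begin{equation}\label{eq:burr}
r(H,G) \, \ge \, \big( \chi(H) - 1 \big)(n-1) + \sigma(H).
\end{equation}
To see this, take $\chi(H) - 1$ red cliques of size $n-1$ and one of size $\sigma(H) - 1$, and colour all other edges blue. The graph $G$ is called \emph{$H$-good} if equality holds in~\eqref{eq:burr}. Chv\'atal~\cite{Ch} showed that all trees are $K_s$-good, whereas Brandt~\cite{Br} showed that bounded degree graphs with strong expansion are not even $K_3$-good.

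A convenient way to rule out expansion is to bound the bandwidth.\footnote{An $n$-vertex graph has bandwidth at most $k$ if it is a subgraph of $P_n^k$, the graph on $[n]$ in which $i$ and $j$ are adjacent when $0 < |i-j| \le k$.} Allen, Brightwell and Skokan~\cite{ABS} extended the theorem of Burr and Erd\H{o}s in two directions. They proved that a large connected graph is $H$-good if it has maximum degree at most $\Delta$ and bandwidth at most $\beta(\Delta,H) n$. They also proved that no degree condition is needed if the bandwidth is at most $\eps(H) \log n / \log\log n$. Nikiforov and Rousseau~\cite{NR} proved $K_s$-goodness for graphs of bounded degeneracy with small separators. Fiz Pontiveros, Griffiths, Morris, Saxton and Skokan~\cite{FGMSS1,FGMSS2}, building on work of Conlon, Fox, Lee and Sudakov~\cite{CFLS}, proved that large hypercubes are $H$-good.

More recent work has asked how large $n$ must be in terms of $H$. A bound linear in $v(H)$ suffices for paths~\cite{PS} and for cycles~\cite{KW}, and also for bounded degree trees when $\chi(H)$ is fixed~\cite{MPY}. For graphs of larger bandwidth there is an obstruction. The graph $P_n^k$ contains $K_{k+1}$, so if it is $H$-good and $n \ge \max\{k+1,\sigma(H)\}$, then
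\begin{equation}\label{eq:necessary}
n \, \ge \, \frac{r(H,K_{k+1})}{\chi(H)}.
\end{equation}
For fixed $H$, this condition is only polynomial in $k$, whereas the theorem of~\cite{ABS}, which to our knowledge has not been improved, requires $n$ to be superexponential in $k$. Our main theorem shows that, up to a polynomial, the clique is the only obstruction.

\begin{thm}\label{thm:main}
Let $H$ be a graph with at least one edge, and let $k \in \N$. Every connected graph with bandwidth at most $k$ and
$$n \, \ge \, r(H,K_{k+1})^{60}$$
vertices is $H$-good.
\end{thm}

Here $H$ and $k$ may both depend on $n$. The right-hand side of~\eqref{eq:necessary} is at least $r(H,K_{k+1})^{1/2}$ whenever $k > \chi(H)$ or $v(H) \ge \chi(H)^2$, so only the constant $60$ can be improved. The Erd\H{o}s--Szekeres bound~\cite{ESz} gives $r(H,K_{k+1}) \le \min\{ (k+1)^{v(H)}, v(H)^k \}$, so each of the conditions
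$$n \ge (k+1)^{60 v(H)} \qquad \text{and} \qquad n \ge v(H)^{60k}$$
is sufficient. Since $r(K_s,K_k) \ge k^{(s+1)/2 - o(1)}$ for fixed $s \ge 3$ (see~\cite{Sp}), it follows that the largest bandwidth which guarantees $K_s$-goodness is $n^{\Theta(1/s)}$. We have not optimized the constant, and we do not determine the exact exponent, even for $s = 3$.

Our second theorem allows much larger bandwidth when the degrees are smaller. It needs only a bound on the treewidth, which never exceeds the bandwidth.

\begin{thm}\label{thm:tw}
Let $H$ be a graph with $h$ vertices and at least one edge. Every connected graph with maximum degree $\Delta \ge 2$, treewidth $w$ and
$$n \, \ge \, w \cdot \big( 100 h^2 \Delta \big)^{16h}$$
vertices is $H$-good.
\end{thm}

This contains both of the results of~\cite{ABS} quoted above, and shows that $\beta$ may be taken to be polynomial in $1/\Delta$. It applies, for instance, to the grid $[\ell]^d$ whenever $\ell \ge (200h^2d)^{16h}$, though not to the hypercube. The example $G = P_n^k$, $H = K_h$ shows that the exponent must grow linearly with $h$.

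Both proofs are based on the \emph{snakes} of~\cite{FGMSS1}, whose origin is an argument from~\cite{ABS}. A snake is a collection of red cliques held together by red complete bipartite graphs. Graphs of small bandwidth can be embedded along a snake, and the absence of a red connection between two snakes forces many blue edges. In~\cite{FGMSS1} the cliques are very large, since in a colouring with no blue triangle every blue neighbourhood is a red clique. In our setting there may be no red clique much larger than $K_k$, and a missing connection between two such cliques tells us almost nothing.

We shall therefore keep the cliques small, and give each end of a snake a \emph{reservoir}, that is, a large set of common red neighbours of its end clique. In Section~\ref{sec:link} we show that among any $\chi(H)$ reservoirs, two can be linked. In Section~\ref{sec:cover} we create snakes one clique at a time, and merge two of them whenever there are $\chi(H)$, much as one covers a graph by few paths in the theorem of Gallai and Milgram~\cite{GM}. This covers all but a few vertices with $\chi(H) - 1$ snakes. The cliques may be chosen very freely, and in Section~\ref{sec:absorb} we use this freedom to pick up every remaining vertex whose red degree is not tiny. No stability argument is needed.

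For Theorem~\ref{thm:tw} we replace the cliques by large sets with few blue edges; the embedding lemma for such snakes is proved in Section~\ref{sec:dense}. We deduce both theorems in Section~\ref{sec:proofs}.

\medskip
\noindent \textbf{Notation:} Throughout, $H$ is a graph with at least one edge, $h = v(H)$, $\chi = \chi(H)$ and $\sigma = \sigma(H)$. By a \emph{colouring} we mean a red-blue colouring of the edges of a complete graph. Two disjoint sets are \emph{joined in red} if all edges between them are red. A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbours. Logarithms are natural.

\section{A linking lemma for colourings with no blue $H$}\label{sec:link}

In this section and the next two, let us fix $k \in \N$ and set
$$R = r(H,K_{k+1}), \qquad m = 32R^6 \qquad \text{and} \qquad L = 4mR^8 = 2^7 R^{14}.$$
Note that $R \ge \max\{h,k+1\} \ge 2$, and that in a colouring with no blue $H$, every set of $R$ vertices contains a red $K_{k+1}$. The following proposition will provide the links of our snakes. When $H$ is a clique, a statement of this type was proved by Gir\~ao, Janzer and Janzer~\cite{GJJ} in their work on ordered Ramsey numbers.

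\begin{prop}\label{prop:link}
Let $F \subset H$ with $\chi(F) \le t$, and let $X_1,\ldots,X_t$ be disjoint sets of size at least $m$ in a colouring with no blue $F$. Then there exist $i \ne j$ and a red clique with $k$ vertices in $X_i$ and $k$ vertices in $X_j$.
\end{prop}

We begin with a version of the greedy embedding lemma of Graham, R\"odl and Ruci\'nski~\cite{GRR}, which we shall use again in Section~\ref{sec:dense}.

\begin{lemma}\label{lem:greedy}
Let $F$ be a $d$-degenerate graph with at most $h$ vertices and $\chi(F) \le t$. Let $0 < p < 1$, and let $X_1,\ldots,X_t$ be disjoint sets of size at least $x$ in a colouring, where $p^d x \ge h^2$. If their union contains no blue $F$, then there exist $i \ne j$ and sets $A \subset X_i$ and $B \subset X_j$, with
$$|A| \ge \frac{p^d x}{h} \qquad \text{and} \qquad |B| \ge p^d x,$$
such that every vertex of $A$ has fewer than $p|B|$ blue neighbours in $B$.
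\end{lemma}

\begin{proof}
Suppose that there are no such sets. Fix a proper vertex colouring $c \colon V(F) \to [t]$, and embed the vertices of $F$ one by one, in an order in which each has at most $d$ earlier neighbours. For a vertex $u$ not yet embedded, let $C(u)$ be the set of vertices of $X_{c(u)}$ that send blue edges to the images of all embedded neighbours of $u$. We shall ensure that $|C(u)| \ge p^\ell x$, where $\ell \le d$ is the number of these neighbours.

Let $u$ be the next vertex, and let $u'$ be a later neighbour of $u$. By assumption, fewer than $p^d x / h \le |C(u)|/h$ vertices of $C(u)$ have fewer than $p|C(u')|$ blue neighbours in $C(u')$. There are at most $h-1$ choices for $u'$, so at least $|C(u)|/h \ge h$ vertices of $C(u)$ are suitable for all of them. One of these is unused, and we embed $u$ there. In this way we obtain a blue copy of $F$, which is a contradiction.
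\end{proof}

We shall apply Lemma~\ref{lem:greedy} with a density $p$ at which embedding $H$ in blue and embedding $K_{k+1}$ in red are equally expensive. A random colouring shows that this cost is polynomial in $R$.

\begin{lemma}\label{lem:density}
Let $d \ge 1$ be the least integer such that $H$ is $d$-degenerate. There exists $0 < p < 1$ such that $p^d = (1-p)^k \ge 1/(4R^2)$.
\end{lemma}

\begin{proof}
By continuity we may choose $p$ with $p^d = (1-p)^k$; call this number $\theta$. By the choice of $d$, there is a subgraph $H_0 \subset H$ of minimum degree at least $d$. Colour each edge of $K_R$ blue with probability $p$, independently, and red otherwise. The expected number of blue copies of $H_0$ and red copies of $K_{k+1}$ is at most
$$\big( R \sqrt{\theta} \big)^{v(H_0)} + \big( R \sqrt{\theta} \big)^{k+1}.$$
By the definition of $R$, this must be at least $1$. Both exponents are at least $2$, and so $R\sqrt{\theta} \ge 1/2$.
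\end{proof}

The proposition now follows by dependent random choice (see~\cite{FS}).

\begin{proof}[Proof of Proposition~\ref{prop:link}]
Let $d$ and $p$ be as in Lemma~\ref{lem:density}, so that $p^d m \ge 8R^4 \ge h^2$, and set $a = 8R^3$. By Lemma~\ref{lem:greedy}, there exist $i \ne j$ and sets $A \subset X_i$ and $B \subset X_j$, with $|A| = a$ and $|B| \ge aR$, such that every vertex of $A$ has at least $(1-p)|B|$ red neighbours in $B$.

Choose $k$ vertices of $B$ independently and uniformly at random, and let $A'$ be the set of their common red neighbours in $A$. The expected size of $A'$ is at least $(1-p)^k a \ge 2R$. Say that a $k$-subset of $A$ is \emph{poor} if it has fewer than $R$ common red neighbours in $B$. A given poor set lies in $A'$ with probability at most $(R/|B|)^k \le a^{-k}$, so the expected number of poor subsets of $A'$ is at most $1$. Deleting a vertex from each of them, we obtain, for some outcome, a set of at least $2R - 1 \ge R$ vertices with no poor subset.

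Since there is no blue $H$, this set contains a red $K_k$. That clique has at least $R$ common red neighbours in $B$, and these contain a second red $K_k$, as required.
\end{proof}

\section{A decomposition into few snakes}\label{sec:cover}

Our next aim is to cover almost all of the vertices with few snakes. The following form of the definition from~\cite{FGMSS1} will suffice.

\begin{defn}
A \emph{snake} is a sequence of disjoint red cliques, each of size at least $k$, in which consecutive cliques are joined in red.
\end{defn}

If we list the vertices of a snake clique by clique, then any two vertices at distance at most $k$ in the list lie in the same clique or in consecutive ones. Hence a snake with $n$ vertices contains a red $P_n^k$.

\begin{prop}\label{prop:cover}
Let $F \subset H$ with $\chi(F) \le t \le \chi$. In every colouring with no blue $F$, there exist at most $t-1$ disjoint snakes which cover all but fewer than $L$ vertices.
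\end{prop}

If $t = 1$ then $F$ has no edges, so the colouring has fewer than $h \le L$ vertices and there is nothing to prove. For the rest of this section, let us therefore fix $t \ge 2$ and a colouring with no blue $F$. We first show that there are red cliques with many common red neighbours; similar counting arguments appear in~\cite{GJJ}.

\begin{lemma}\label{lem:rich}
Every set $W$ of at least $R^7$ vertices contains a red clique of size $2k$ which has at least $|W|/R^8$ common red neighbours in $W$.
\end{lemma}

\begin{proof}
Set $\ell = \lceil k/2 \rceil$. We claim that every set $X$ of $x \ge R$ vertices contains a red clique of size $\ell$ with at least $x/R^2$ common red neighbours in $X$. Indeed, each $R$-subset of $X$ contains a red $K_{k+1}$, so the number of red copies of $K_{k+1}$ in $X$ is at least
$$\binom{x}{k+1} \Big/ \binom{R}{k+1} \, \ge \, \Big( \frac{x}{R} \Big)^{k+1}.$$
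If the claim were false, then, choosing the vertices of such a copy one at a time, we would find that there are fewer than
$$x^\ell \Big( \frac{x}{R^2} \Big)^{k+1-\ell} \le \, \Big( \frac{x}{R} \Big)^{k+1}$$
of them, since $2(k+1-\ell) \ge k+1$. This proves the claim.

Now apply the claim four times, starting from $W$ and passing each time to the common red neighbourhood just found. We obtain a red clique of size $4\ell \ge 2k$ with at least $|W|/R^8$ common red neighbours in $W$, and any $2k$ of its vertices will do.
\end{proof}

We shall build the snakes gradually, maintaining the following structure.

\begin{defn}
A \emph{system} consists of at most $t-1$ disjoint snakes and two \emph{reservoirs} for each snake. These are sets of $m$ vertices, one joined in red to the first clique of the snake and the other to the last. The reservoirs must be disjoint from one another and from all of the snakes.
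\end{defn}

A vertex is \emph{covered} if it belongs to one of the snakes; in particular, the vertices of the reservoirs are uncovered. One system \emph{extends} another if every clique of the old snakes is one of the cliques of the new snakes. The next lemma is the key step in the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:extend}
Given a system and a set $W$ of at least $L$ uncovered vertices, there exists an extension which covers at most $4k$ new vertices, and one of whose cliques is a set $Q \subset W$ of size $2k$ with at least $|W|/(2R^8)$ common red neighbours in $W$.
\end{lemma}

\begin{proof}
The reservoirs contain at most $2mR \le L/2$ vertices in total, so the set $W_0$ of vertices of $W$ that lie in no reservoir has size at least $|W|/2 \ge R^7$. By Lemma~\ref{lem:rich}, there is a red clique $Q \subset W_0$ of size $2k$ with at least $|W|/(2R^8) \ge 2m$ common red neighbours in $W_0$. Add $Q$ as a new snake, and choose its two reservoirs from among these common neighbours.

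If there are still at most $t-1$ snakes then we are done. Otherwise there are exactly $t$, say $S_1,\ldots,S_t$. Let $X_i$ be the reservoir at the last clique of $S_i$. By Proposition~\ref{prop:link}, there exist $i \ne j$ and $k$-sets $Y_i \subset X_i$ and $Y_j \subset X_j$ whose union is a red clique. The sequence consisting of $S_i$, then $Y_i$, then $Y_j$, and then $S_j$ in reverse order, is a snake. We use it to replace $S_i$ and $S_j$, discard the reservoirs $X_i$ and $X_j$, and keep the reservoirs at the other two ends. The result is a system with the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Start with the empty system, and apply Lemma~\ref{lem:extend} to the set of all uncovered vertices for as long as this set has size at least $L$.
\end{proof}

\section{An absorbing lemma for snakes}\label{sec:absorb}

In this section we shall deal with the vertices left over by Proposition~\ref{prop:cover}. We use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}.

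\begin{prop}\label{prop:absorb}
In every colouring on $N \ge 3$ vertices with no blue $H$, there exist at most $\chi - 1$ disjoint red $k$th powers of paths which cover every vertex of red degree at least
$$D \, = \, 9kL^2 \log N.$$
\end{prop}

The idea is that a vertex which is joined in red to a clique of size $2k$ in a snake can be inserted in the middle of that clique. Since Lemma~\ref{lem:extend} allows us to choose the set $W$, we can prepare many such cliques for every vertex in advance. It does not matter in which snake they end up.

\begin{proof}[Proof of Proposition~\ref{prop:absorb}]
We use Lemma~\ref{lem:extend} with $F = H$ and $t = \chi$, starting from the empty system. Call a vertex \emph{heavy} if it has red degree at least $D$.

\medskip
\noindent \textbf{Step 1: Preparing the cliques.} We perform $L$ rounds. Each time Lemma~\ref{lem:extend} is applied in round $i$, we give the resulting clique $Q$ the label $i$. Round $i$ consists of the following two stages.
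\begin{itemize}
\item[$(a)$] Let $W$ be the set of uncovered vertices that are not joined in red to any clique with label $i$. While $|W| \ge L$, apply Lemma~\ref{lem:extend} to $W$, and update $W$.
\item[$(b)$] For each heavy vertex $v$ that lies in $W$ at the end of stage~$(a)$, apply Lemma~\ref{lem:extend} to the set of uncovered red neighbours of $v$.
\end{itemize}
Each application in stage~$(a)$ multiplies $|W|$ by at most $1 - 1/(2R^8)$, so there are at most $2R^8 \log N + 1 \le L \log N$ of them. There are fewer than $L$ applications in stage~$(b)$. Hence at most
$$L \cdot 2L \log N \cdot 4k \, \le \, D - L$$
vertices are covered during all of the rounds together. A heavy vertex therefore always has at least $L$ uncovered red neighbours, and so stage~$(b)$ can always be carried out.

By construction, every heavy vertex that is uncovered at the end of round $i$ is joined in red to a clique with label $i$.

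\medskip
\noindent \textbf{Step 2: Completing the cover.} Continue to extend the system until fewer than $L$ vertices are uncovered, and list the vertices of each snake clique by clique. Let $v_1,\ldots,v_q$ be the uncovered heavy vertices, so $q < L$. For each $i \in [q]$, choose a clique $Q_i$ with label $i$ that is joined in red to $v_i$, and insert $v_i$ between the $k$th and $(k+1)$st vertices of $Q_i$.

The cliques $Q_i$ are distinct, so the vertices within distance $k$ of $v_i$ in its list are exactly those of $Q_i$. No two of the old vertices have moved closer together. Each of the at most $\chi - 1$ lists is therefore the $k$th power of a path in red, as required.
\end{proof}

\section{An embedding lemma for snakes of dense sets}\label{sec:dense}

We now turn to the tools needed for Theorem~\ref{thm:tw}. Throughout this section, let $G$ be a graph satisfying the hypotheses of that theorem, and set
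$$\lambda = 100h^2\Delta, \qquad M = \frac{n}{\lambda^{h+1}} \qquad \text{and} \qquad \mu = \frac{n}{\lambda^{3h}}.$$
Note that $\lambda^3 \le \mu \le M/\lambda^3$. Let us also fix a colouring with no blue $H$.

\begin{defn}
A non-empty set $U$ is \emph{dense} if each of its vertices has at most $|U|/\lambda$ blue neighbours in $U$. A \emph{link} is a pair $(A,B)$ of disjoint dense sets, each of size at least $\mu$, such that every vertex of $B$ has at most $2|A|/\lambda$ blue neighbours in $A$. Two disjoint sets are \emph{linked} if, for some link $(A,B)$, one of them contains $A$ and the other contains $B$.
\end{defn}

The \emph{link graph} of a family of disjoint sets has these sets as its vertices, and the linked pairs as its edges. Families with a connected link graph will play the role of snakes. The main result of this section is that $G$ can be embedded in such a family, even if every vertex must be used.

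\begin{prop}\label{prop:embed}
Let $\U$ be a family of disjoint dense sets, each of size at least $M$, whose link graph is connected and has no independent set of size $h$. For each $U \in \U$, let $E_U$ be a set of at most $|U|/\lambda^2$ further vertices, each with at least $|U|/(16h^2)$ red neighbours in $U$. If all of these sets are disjoint, and
$$n \, \le \, \sum_{U \in \U} \big( |U| + |E_U| \big) \, \le \, hn,$$
then the colouring contains a red copy of $G$.
\end{prop}

Before proving the proposition, we show that dense sets and links are easy to find. Part~$(a)$ of the following lemma is standard, see for example~\cite{FGMSS2}.

\begin{lemma}\label{lem:dense}
The following statements hold.
\begin{itemize}
\item[$(a)$] Every non-empty set $X$ has a dense subset of size at least $|X|/\lambda^{h-2}$.
\item[$(b)$] Let $F \subset H$ with $\chi(F) \le t$, and let $X_1,\ldots,X_t$ be disjoint sets of size at least $M/2$. Then either their union contains a blue $F$, or two of them are linked.
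\end{itemize}
\end{lemma}

\begin{proof}
If $X$ is not dense, replace it by the blue neighbourhood in $X$ of a vertex with more than $|X|/\lambda$ blue neighbours there, and repeat. There is no blue $K_h$, so this happens at most $h-2$ times, and~$(a)$ follows.

For~$(b)$, apply Lemma~\ref{lem:greedy} with $d = h-1$, $p = 1/\lambda$ and $x = M/2$. If there is no blue $F$, we obtain $A_0 \subset X_i$ and $B_0 \subset X_j$, with $i \ne j$, $|A_0| \ge M/\lambda^h$ and $|B_0| \ge 2M/\lambda^h$, such that each vertex of $A_0$ has fewer than $|B_0|/\lambda$ blue neighbours in $B_0$. Let $A$ be a dense subset of $A_0$ given by~$(a)$. Counting edges, at least half of the vertices of $B_0$ have at most $2|A|/\lambda$ blue neighbours in $A$. Apply~$(a)$ to the set of these vertices to obtain $B$. Both $A$ and $B$ have size at least $M/\lambda^{2h-2} \ge \mu$, so $(A,B)$ is a link.
\end{proof}

Now let $\U$ be as in Proposition~\ref{prop:embed}, and set $n_U = |U| + |E_U|$. Let $G'$ be obtained from $G$ by adding isolated vertices, so that $v(G') = \sum_U n_U$. Let $\T$ be a breadth-first spanning tree of the link graph, with an arbitrary root. A shortest path with $2h-1$ vertices would contain an independent set of size $h$, so $\T$ has depth less than $2h$.

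We first decide which set will receive each vertex of $G'$. Given a map $f \colon V(G') \to \U$ and an edge $e = UU'$ of $\T$, let $I_e$ denote the set of endpoints of the edges of $G'$ between $f^{-1}(U)$ and $f^{-1}(U')$.

\begin{lemma}\label{lem:assign}
There exists a map $f \colon V(G') \to \U$ such that:
\begin{itemize}
\item[$(a)$] $|f^{-1}(U)| = n_U$ for every $U \in \U$.
\item[$(b)$] The endpoints of each edge of $G'$ are mapped to equal or adjacent vertices of~$\T$.
\item[$(c)$] The sets $I_e$ are pairwise disjoint, no edge of $G'$ joins two different sets $I_e$, and their union has size at most $\mu/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Set $g = n/\lambda^{4h+3} \ge 1$. We begin by finding a set $S$ of at most $(w+1)n/g$ vertices such that every component of $G' - S$ has at most $g$ vertices. Take a rooted tree decomposition of $G$ of width $w$, and a deepest node whose subtree contains more than $g$ vertices of $G$ in its bags. Add the bag of this node to $S$, delete from $G$ all vertices in the bags of the subtree, and repeat. Each round deletes more than $g$ vertices, and adds at most $w+1$ vertices to $S$. The other deleted vertices lie in components of $G - S$ of size at most $g$, so $S$ is as claimed.

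Call a vertex of $G'$ \emph{shallow} if it is within distance $6h$ of $S$, and \emph{deep} otherwise. There are at most $(w+1)\lambda^{4h+3}\Delta^{6h+1}$ shallow vertices, and $|\U| \le hn/M = h\lambda^{h+1}$. Since $n \ge w\lambda^{16h} \ge w\lambda^{13h+5}$, it follows that
\begin{equation}\label{eq:waste}
\big| \{ \text{shallow vertices} \} \big| + g|\U| \, \le \, \frac{\mu}{2\lambda} + \frac{\mu}{2\lambda} \, = \, \frac{\mu}{\lambda}.
\end{equation}

We process the sets $U \in \U$ other than the root, in order of decreasing depth. For each of them we shall choose a union $K_U$ of previously unused components of $G' - S$, and a set $Z_U \subset K_U$ of deep vertices. The set $Z_U$ will contain all deep vertices of all but at most one of these components. For $x \in K_U$, let $j(x)$ be the distance from $x$ to $Z_U$ in $G'[K_U]$. We let $f(x)$ be the set reached by moving $\lceil j(x)/3 \rceil$ steps from $U$ towards the root of $\T$, stopping at the root if we get there; if $j(x) = \infty$, then $f(x)$ is the root. At the end, all remaining vertices are mapped to the root. By~\eqref{eq:waste}, the set
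$$Y \, = \, \bigcup_U \big( K_U \setminus Z_U \big)$$
has size at most $\mu/\lambda$ at every stage.

When we come to $U$, the vertices already mapped to $U$ belong to $Y$, so there are fewer than $M \le n_U$ of them. By~\eqref{eq:waste}, the number of deep vertices in unused components is at least
$$v(G') - \frac{\mu}{\lambda} - \sum_{U' \text{ processed}} n_{U'} \, \ge \, n_U,$$
since the root is never processed and has at least $M$ vertices. Adding components to $K_U$ one at a time, we may therefore choose $Z_U$ so that exactly $n_U$ vertices are mapped to $U$. No later step maps a vertex to $U$. This gives~$(a)$ for every set other than the root, and hence for the root as well.

If $x \in K_U$ has a neighbour in $S$, then $j(x) \ge 6h$, and so $f(x)$ is the root. Thus every edge whose endpoints have different images lies inside some $K_U$. For some $i \ge 0$, it joins a vertex with $j = 3i$ to a vertex with $j = 3i+1$, and it is mapped to the $(i+1)$st edge of the path from $U$ to the root. This proves~$(b)$.

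Next, take two such edges of $G'$ that are mapped to different edges of $\T$. Either they lie in different components of $G' - S$, or they lie in the same $K_U$ and have different values of $i$. In both cases their endpoints are at distance at least $2$. Finally, each such edge has an endpoint in $Y$, so the sets $I_e$ contain at most $(\Delta+1)\mu/\lambda \le \mu/2$ vertices in total. This proves~$(c)$.
\end{proof}

To complete the embedding, we shall first place the few awkward vertices greedily, and then use the switching argument of Sauer and Spencer~\cite{SS}.

\begin{proof}[Proof of Proposition~\ref{prop:embed}]
Let $f$ be given by Lemma~\ref{lem:assign}, and let $I$ be the union of the sets $I_e$. We shall construct a red embedding $\varphi$ of $G'$ which maps $f^{-1}(U)$ onto $U \cup E_U$ for each $U \in \U$. Note that if $x \notin I$, then every neighbour of $x$ has the same image under $f$ as $x$.

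\medskip
\noindent \textbf{Step 1: Crossing the links.} Consider the edges $e = UU'$ of $\T$ in turn, and let $(A,B)$ be a link with $A \subset U$ and $B \subset U'$, say. Embed $I_e \cap f^{-1}(U')$ greedily into $B$, and then $I_e \cap f^{-1}(U)$ greedily into $A$. By Lemma~\ref{lem:assign}$(c)$, the embedded neighbours of the current vertex all belong to $I_e$. Their blue neighbourhoods therefore cover a proportion at most $2\Delta/\lambda < 1/2$ of the target set. At most $\mu/2$ vertices have been used, so there is always a vertex available.

\medskip
\noindent \textbf{Step 2: Covering the sets $E_U$.} For each $U \in \U$, choose $|E_U|$ \emph{special} vertices in $f^{-1}(U)$, at distance at least $2$ from $I$ and at least $3$ from one another. This can be done greedily, since
$$(\Delta+1)|I| + (\Delta^2+1)\frac{|U|}{\lambda^2} \, < \, |U|.$$
Map them bijectively to $E_U$, and then embed their neighbours into $U$ one by one, as follows. Let $y$ be a neighbour of the special vertex $x$. The other embedded neighbours of $y$ have their images in $U$, so their blue neighbourhoods cover at most $\Delta|U|/\lambda$ vertices of $U$. Steps~1 and~2 use at most $|I| + \Delta|U|/\lambda^2 \le |U|/\lambda$ vertices of $U$ in total. Since $\varphi(x)$ has at least $|U|/(16h^2) > (\Delta+1)|U|/\lambda$ red neighbours in $U$, one of them is available for~$y$.

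\medskip
\noindent \textbf{Step 3: Embedding the remaining vertices.} Call the vertices embedded so far \emph{fixed}, and note that all edges between fixed vertices are mapped to red edges. Extend $\varphi$ so that it maps each $f^{-1}(U)$ bijectively to $U \cup E_U$, and so that as few edges of $G'$ as possible are mapped to blue edges.

Suppose that some edge is mapped to a blue edge. It has an endpoint $x$ which is not fixed; let $U = f(x)$. Every non-fixed vertex of $f^{-1}(U)$ is mapped into $U$, and so are all of its neighbours. There are at least $|U|/2$ non-fixed vertices $z \in f^{-1}(U)$. Since $U$ is dense, at most $\Delta|U|/\lambda$ of them are such that $\varphi(z)$ sends a blue edge to $\varphi(N(x))$. Similarly, at most $\Delta|U|/\lambda$ are such that $\varphi(x)$ sends a blue edge to $\varphi(N(z))$. Since
$$\frac{2\Delta|U|}{\lambda} + \Delta + 1 \, < \, \frac{|U|}{2},$$
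there is a non-fixed $z \notin N(x) \cup \{x\}$ of neither kind. If we exchange the images of $x$ and $z$, then every edge at $x$ or $z$ becomes red, and no other edge is affected. This contradicts the choice of $\varphi$, and proves the proposition.
\end{proof}

\section{The proofs of Theorems~\ref{thm:main} and~\ref{thm:tw}}\label{sec:proofs}

The two theorems are deduced in the same way. We cover all vertices of large red degree with at most $\chi - 1$ snakes, and show that at most $\sigma - 1$ vertices remain, so that one of the snakes has at least $n$ vertices. Set
$$N \, = \, (\chi - 1)(n-1) + \sigma \, \le \, hn.$$
By~\eqref{eq:burr}, it suffices to show that a colouring on $N$ vertices with no blue $H$ contains a red $G$. Let $F$ be obtained from $H$ by deleting a class of size $\sigma$ from a proper $\chi$-colouring. Then $\chi(F) \le \chi - 1$, and the common blue neighbourhood of any $\sigma$ vertices contains no blue $F$.

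\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that there is neither a blue $H$ nor a red $P_n^k$, and let $D = 9kL^2 \log N$. Since $\sigma, k \le R$, $N \le n^2$, $R \ge 2$ and $n \ge R^{60}$, we have
\begin{equation}\label{eq:final}
\sigma D + L + 1 \, \le \, 2^{19} R^{30} \log n \, \le \, n^{49/60} \log n \, < \, n.
\end{equation}

We claim that at most $\sigma - 1$ vertices have red degree less than $D$. Otherwise, let $V'$ be the common blue neighbourhood of $\sigma$ such vertices, so that
$$|V'| \, \ge \, N - \sigma - \sigma D \, = \, (\chi-1)(n-1) - \sigma D.$$
The set $V'$ contains no blue $F$, and every snake has at most $n-1$ vertices. Applying Proposition~\ref{prop:cover} to $V'$, with $t = \chi - 1$, we obtain
$$|V'| \, < \, (\chi - 2)(n-1) + L.$$
These two bounds contradict~\eqref{eq:final}, and the claim follows.

By Proposition~\ref{prop:absorb}, there are therefore at most $\chi - 1$ red $k$th powers of paths which together cover at least $(\chi-1)(n-1) + 1$ vertices. One of them has at least $n$ vertices, and so contains $P_n^k$. This contradiction proves the theorem, since every graph with $n$ vertices and bandwidth at most $k$ is a subgraph of $P_n^k$.
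\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
Suppose that there is neither a blue $H$ nor a red $G$, and let $\lambda$ and $M$ be as in Section~\ref{sec:dense}. Applying Lemma~\ref{lem:dense}$(a)$ repeatedly, we obtain a family $\U$ of disjoint dense sets, each of size at least $M$, which covers all vertices outside a set $E$ of size less than $n/\lambda^3$. By Lemma~\ref{lem:dense}$(b)$, the link graph of $\U$ has no independent set of size $\chi$. In particular, it has at most $\chi - 1$ components.

Call a vertex of $E$ \emph{light} if it has red degree less than $n/(4h)$. If $v \in E$ is not light, then the sets $U \in \U$ in which $v$ has at least $|U|/(16h^2)$ red neighbours have total size at least
$$\frac{n}{4h} - \frac{n}{\lambda^3} - \frac{N}{16h^2} \, \ge \, \frac{n}{8h}.$$
The sum of $\lfloor |U|/\lambda^2 \rfloor$ over these sets is thus at least $n/(16h\lambda^2) > |E|$. Hence we can greedily distribute the vertices of $E$ that are not light into sets $E_U$ as in Proposition~\ref{prop:embed}. By that proposition, for each component of the link graph, the sets $U$ in it and the corresponding sets $E_U$ contain at most $n-1$ vertices in total.

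This has two consequences. First, there are at least $N - (\chi-1)(n-1) = \sigma$ light vertices. Second, since $\U$ covers more than $N - n/\lambda^3$ vertices, there are exactly $\chi - 1$ components, and the sets in each of them cover at least $n/2$ vertices.

Fix $\sigma$ light vertices, and let $V'$ be their common blue neighbourhood. At most $n/4$ vertices send a red edge to one of them, so each component contains a set $U$ with $|U \cap V'| \ge |U|/2 \ge M/2$. Choosing one such set from each component, we obtain $\chi - 1$ disjoint subsets of $V'$, each of size at least $M/2$, no two of which are linked. By Lemma~\ref{lem:dense}$(b)$, the set $V'$ contains a blue $F$. This is a contradiction, and completes the proof of Theorem~\ref{thm:tw}.
\end{proof}

\end{document}
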